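\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dem}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{coro}[theor]{Corollary}
\newtheorem{lema}[theor]{Lemma}
\newtheorem{rema}{Remark}
\newtheorem{defi}{Definition}[section]

\title{The exponent in the Ado--Iwasawa theorem\\ for nilpotent Lie algebras of given class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the least dimension of a faithful module of a nilpotent Lie algebra of dimension $n$ and class $c$ over an arbitrary field. For fixed $c$ this dimension is $O(n^{c/2})$, and we prove that the bound is attained whenever $c$ is twice a prime: over every field of characteristic $p$ there are graded Lie algebras of class $2p$ whose faithful modules all have dimension at least a constant times $n^p$. It follows that the best exponent valid over all fields is $c/2+o(c)$. We also show that the exponent $c/2$ is not attained when $c\ge3$ and the characteristic does not divide $c$.
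\end{abstract}

\section*{Introduction}

By the theorems of Ado and Iwasawa \cite{iwa}, every finite-dimensional Lie algebra $\fg$ has a faithful finite-dimensional module. Let $\mu(\fg)$ be the least dimension of such a module. This invariant has been much studied since Milnor's question on affine structures \cite{milnor}, because a left-symmetric structure on $\fg$ forces $\mu(\fg)\le\dim\fg+1$. The basic problem is to find how fast $\mu(\fg)$ can grow with $n=\dim\fg$ and, in particular, whether it has a polynomial bound; see \cite{burde}, \cite{beg}.

The nilpotent case is the central one. If $\fg$ has class $c$, the construction of Birkhoff \cite{birk} works over any field and gives a bound of order $n^c$. It was refined in \cite{graaf}, \cite{burde} and \cite{beg}. Other upper bounds are given in \cite{moens} in characteristic zero and in \cite{barnes} in positive characteristic. In the opposite direction, Benoist \cite{benoist} and Burde and Grunewald \cite{bg} found algebras with $\mu(\fg)>n+1$, and a general lower bound is proved in \cite{cr}. The published lower bounds known to us are all at most linear in $n$.

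In this paper we determine the exponent of the best bound which holds over all fields. We find it exactly when $c$ is twice a prime, and asymptotically for all $c$. Our extremal algebras have positive characteristic, and we do not determine the exponent over fields of characteristic zero. The tools are skew-symmetric derivations of truncated current algebras and the operators of cyclic homology.

Section 1 contains the upper bound $O(n^{c/2})$, obtained by applying to Birkhoff's module the Hankel rank reduction from the theory of rational series \cite{fliess}. In section 2 we construct the examples. They are central extensions of truncated current algebras by a cocycle of the type considered by Kassel and Loday \cite{kl}, and they exist because a degree derivation becomes skew-symmetric in characteristic $p$.

For the lower bound we write the central element, inside the enveloping algebra, as a combination of commutators of products of $p$ commuting elements. As in the work of Loday and Quillen \cite{lq}, we use matrix units placed along a polygon. The chains of polygons that we need are built in section 3, and the identity is proved in section 4. The telescoping calculation used there is the one by which Connes compares the characters of a Fredholm module in successive degrees \cite{connes}. In section 5 a rank argument in the style of Nisan \cite{nisan} turns the identity into the lower bound.

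\section{Definitions and preliminary results}

Throughout, $\K$ is a field. Lie algebras and their modules are finite-dimensional.

\begin{defi}{\rm Let $n,c$ be positive integers.
\begin{enumerate}
\item[i)] We denote by $\mu_\K(n,c)$ the maximum of $\mu(\fg)$ over the nilpotent Lie algebras $\fg$ over $\K$ of dimension $n$ and class at most $c$.
\item[ii)] The {\it exponent} $e_\K(c)$ is the infimum of the real numbers $e$ such that $\mu_\K(n,c)=O(n^e)$ as $n\to\infty$.
\item[iii)] The {\it uniform exponent} $e(c)$ is defined in the same way from $\max_\K\mu_\K(n,c)$.
\end{enumerate}}\end{defi}

Let $\fg$ be nilpotent of class at most $c$, with lower central series $\fg=\fg^1\supset\fg^2\supset\cdots$ and associated graded algebra $\gr\fg$. Let $\fm$ be the augmentation ideal of $U(\fg)$. The following facts go back to \cite{birk}.

\begin{lema}\label{birk}
One has $\fg\cap\fm^j=\fg^j$, and $\fm^j/\fm^{j+1}$ is naturally isomorphic to the component of degree $j$ of $U(\gr\fg)$.
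\end{lema}
\dem Choose an ordered basis adapted to the lower central series, and give weight $i$ to the basis vectors in $\fg^i\setminus\fg^{i+1}$. Reordering a monomial never produces terms of smaller weight, and $\fg^i\subset\fm^i$. Hence the ordered monomials of weight at least $j$ form a basis of $\fm^j$. Both assertions now follow from the Poincar\'e--Birkhoff--Witt theorem.\qed

\begin{defi}{\rm Let $T$ be the tensor algebra of the vector space $\fg$ and let $f:T\to\Hom(\K^b,\K^a)$ be linear. The {\it Hankel rank} $\rk f$ is the rank of the linear map
$$H_f:T\otimes\K^b\longrightarrow\Hom(T,\K^a),\qquad H_f(w\otimes v)(u)=f(uw)v.$$}\end{defi}

Clearly $\rk(f+f')\le\rk f+\rk f'$.

\begin{lema}\label{hankel} Let $n=\dim\fg$.
\begin{enumerate}
\item[(i)] If $f$ factors through $U(\fg)$ and is injective on $\fg$, then $\mu(\fg)\le\rk f$.
\item[(ii)] If $f$ vanishes on tensors of length greater than $\ell$, then for $0\le i\le\ell$
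$$\rk f\le b\sum_{j=0}^{i}n^j+a\sum_{j=0}^{\ell-i-1}n^j .$$
\end{enumerate}
\end{lema}
\dem The kernel of $H_f$ is a left $T$-submodule. In case (i) the quotient by it is a $U(\fg)$-module of dimension $\rk f$. If $x\in\fg$ acts on it as zero, then $f(x)v=0$ for all $v$, and so $x=0$.

For (ii), the tensors $w$ of length at most $i$ contribute at most the first term. If $w$ has length greater than $i$, then $H_f(w\otimes v)$ vanishes on tensors of length at least $\ell-i$. The maps with this property form a space whose dimension is the second term.\qed

\begin{prop}\label{upper}
For each $c$ there is a constant $C_c$ such that, for every field $\K$ and every $n$:
\begin{enumerate}
\item[(i)] $\mu_\K(n,c)\le C_c\,n^{c/2}$;
\item[(ii)] $\mu_\K(n,c)\le C_c\,n^{(c-1)/2}$ if $c\ge3$ and $c\ne0$ in $\K$.
\end{enumerate}
\end{prop}
\dem Put $\ell=c$ in case (i) and $\ell=c-1$ in case (ii). Take $(a,b)=(n,1)$ if $\ell$ is even and $a=b=\lceil\sqrt n\,\rceil$ if $\ell$ is odd. With $i=\lfloor\ell/2\rfloor$, the bound in Lemma \ref{hankel}(ii) is then $O(n^{\ell/2})$. Since $ab\ge n$, we may fix a linear injection $\iota:\fg\to\Hom(\K^b,\K^a)$.

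By Lemma \ref{birk} there is a linear projection $g:U(\fg)\to\fg$ which vanishes on $\fm^{c+1}$. Let $f$ be the lift of $\iota\circ g$ to $T$. Then Lemma \ref{hankel} gives (i).

For (ii) we choose $g$ more carefully. Let $\gr\fg$ act on $\gr\fg\oplus\K v_0$ by the adjoint action and by $x\cdot v_0=jx$ for $x$ of degree $j$. By Lemma \ref{birk}, the map $u\mapsto c^{-1}u\cdot v_0$ on the component of degree $c$ of $U(\gr\fg)$ defines a linear map $\fm^c\to\fg^c$. It vanishes on $\fm^{c+1}$ and is the identity on $\fg\cap\fm^c=\fg^c$. We extend it to a projection $g$ onto $\fg$, so that
$$g(x_1\cdots x_c)=c^{-1}[x_1,[x_2,\ldots,[x_{c-1},x_c]\ldots]],\qquad x_1,\ldots,x_c\in\fg .$$
Write $f=f'+f''$, where $f'$ is supported on tensors of length $c$ and $f''$ on tensors of length at most $c-1$. We have $\rk f''=O(n^{(c-1)/2})$. For $w$ of a fixed length between $1$ and $c$, the map $H_{f'}(w\otimes v)$ depends on $w$ only through its iterated bracket, which lies in $\fg$. Hence $\rk f'\le b(cn+1)$. This is $O(n)$ for odd $c$ and $O(n^{3/2})$ for even $c$, which proves (ii).\qed

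\noindent{\bf Notation } From now on $p$ is a prime and, unless otherwise stated, $\K$ has characteristic $p$.

\section{Central extensions of truncated current algebras}

Let $I=I_0\sqcup I_1$ be a set with $|I_0|=|I_1|=k$, and write $|a|=i$ for $a\in I_i$. Denote by $E_{ab}$ the matrix units indexed by $I$. The elements
$$E_{ab}t^d,\qquad 1\le d\le 2p-1,\quad |b|\equiv|a|+d\pmod 2,$$
span a nilpotent associative algebra $A$ of matrices over $\K[t]/(t^{2p})$. Its elements of trace zero form a Lie algebra $\fb_k$. We define on $A$ a bilinear form and a linear endomorphism by
$$B(Xt^d,Yt^e)=\delta_{d+e,2p}\tr(XY),\qquad
D(E_{ab}t^d)=\Big\lfloor\frac{|a|+d}{2}\Big\rfloor E_{ab}t^d .$$
The form $B$ is symmetric and satisfies $B([x,y],w)=B(x,[y,w])$.

The passage from a skew-symmetric derivation to a scalar 2-cocycle is standard; see \cite{mr} and \cite[Lemma 1.1]{bbm}. We give the verification, since the characteristic matters here.

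\begin{lema}\label{cocycle}
The map $D$ restricts to a derivation of $\fb_k$ which is skew-symmetric for $B$, and $\omega(x,y)=B(Dx,y)$ is an alternating 2-cocycle of $\fb_k$.
\end{lema}
\dem If $|b|\equiv|a|+d\pmod2$, then
$$\Big\lfloor\frac{|a|+d}{2}\Big\rfloor+\Big\lfloor\frac{|b|+e}{2}\Big\rfloor=\Big\lfloor\frac{|a|+d+e}{2}\Big\rfloor .$$
Thus $D$ is a derivation of $A$. In even degrees it acts by scalars, and in odd degrees all matrices have zero diagonal, so it preserves $\fb_k$. For $d+e=2p$ the right-hand side above equals $p$, which is zero in $\K$. This says that $B(Dx,y)+B(x,Dy)=0$. Further,
$$\omega([x,y],w)=B(Dx,[y,w])+B(Dy,[w,x])=-\omega([y,w],x)-\omega([w,x],y),$$
which is the cocycle identity.

For odd $p$, skew-symmetry gives $\omega(x,x)=0$. For $p=2$, the only basis vectors of $A$ paired with themselves by $B$ are the $E_{aa}t^2$. If $x_a$ is the coefficient of $E_{aa}t^2$ in $x\in\fb_k$, then $\omega(x,x)=\sum_a x_a^2=(\sum_a x_a)^2=0$.\qed

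\begin{defi}{\rm We denote by $\cL_k=\fb_k\oplus\K z$ the central extension with bracket
$$[x,y]=[x,y]_{\fb_k}+\omega(x,y)z,\qquad x,y\in\fb_k.$$}\end{defi}

The algebra $\cL_k$ is graded by the powers of $t$, with $z$ in degree $2p$. It is therefore nilpotent of class at most $2p$, and
\begin{equation}\label{dim}
\dim\cL_k\le 2k^2(2p-1)+1\le 4pk^2 .
\end{equation}

\begin{rema}{\rm In characteristic zero, every positively graded Lie algebra $\fg$ satisfies $\mu(\fg)\le\dim\fg+1$, as the module $\fg\oplus\K v_0$ in the proof of Proposition \ref{upper} shows. For $\cL_k$ that module is not faithful, because $z$ acts on it as zero.}\end{rema}

\section{Chains of polygons}

Fix two disjoint infinite sets $S_0$ and $S_1$. Their elements will be called {\it sites}, and we write $|s|=i$ for $s\in S_i$.

\begin{defi}{\rm For $q\ge0$, a {\it $q$-polygon} is a sequence
$$\pi=(s_0,d_0,s_1,d_1,\ldots,s_q,d_q)$$
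of distinct sites $s_i$ and positive integers $d_i$ such that $\sum_i d_i=2p$ and $|s_{i+1}|\equiv|s_i|+d_i\pmod 2$, indices being read modulo $q+1$. We denote by $C_q$ the vector space having the $q$-polygons as a basis.}\end{defi}

For $0\le i<q$, let $\partial_i\pi$ be obtained by deleting $s_{i+1}$ and replacing $d_i,d_{i+1}$ by their sum. For $q\ge1$ put also
$$\partial_q\pi=(s_q,d_q+d_0,s_1,d_1,\ldots,s_{q-1},d_{q-1}).$$
We consider on $C_q$ the usual operators of cyclic homology:
$$b'=\sum_{i=0}^{q-1}(-1)^i\partial_i,\qquad b=b'+(-1)^q\partial_q,$$
$$\lambda\pi=(-1)^q(s_q,d_q,s_0,d_0,\ldots,s_{q-1},d_{q-1}),\qquad N=\sum_{i=0}^q\lambda^i ,$$
with $b=b'=0$ on $C_0$. They satisfy $b^2=b'^2=0$ and
\begin{equation}\label{cyc}
b(1-\lambda)=(1-\lambda)b',\qquad b'N=Nb,\qquad N(1-\lambda)=(1-\lambda)N=0,
\end{equation}
by the same calculation as for the Hochschild complex \cite[\S1]{lq}.

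To study their homology, call {\it placement} a finite set of pairs $(j,s)$, where $j\in\Z$ and $s$ is a site with $|s|\equiv j\pmod 2$, in which no two pairs have the same $j$ or the same $s$. Let $J\subset\Z$ and let $F$ be a set of sites, both finite. We denote by $Y(J,F)$ the simplicial complex of the placements with all $j\in J$ and all $s\notin F$. It is a join of two chessboard complexes, and the next lemma is an easy case of their known connectivity \cite{blvz}. We write $*$ for the join of oriented chains.

\begin{lema}\label{chess}
The reduced homology of $Y(J,F)$ with coefficients in $\K$ vanishes in degrees at most $|J|-2$.
\end{lema}
\dem We use induction on $|J|$, the empty case being vacuous. Let $\gamma$ be a reduced cycle of degree $q\le|J|-2$, and fix $j\in J$. Write
$$\gamma=\gamma'+\sum_s(j,s)*\gamma_s,$$
where $\gamma'$ and the $\gamma_s$ do not involve $j$. Each $\gamma_s$ is a reduced cycle of degree $q-1$ in $Y(J\setminus\{j\},F\cup\{s\})$, so it is the boundary of a chain $\beta_s$ of that complex. Adding to $\gamma$ the boundaries of the chains $(j,s)*\beta_s$, we get a cycle which does not involve $j$. This cycle bounds its cone with apex $(j,s')$, where $s'\notin F$ is any site of the right parity not occurring in it.\qed

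\begin{prop}\label{exact}
The complex $(C,b')$ is exact at $C_q$ for $1\le q\le 2p-2$, and the complex $(C,b)$ is exact at $C_q$ for $2\le q\le 2p-2$.
\end{prop}
\dem The operator $b'$ does not change the first site $s_0$. For fixed $s_0$, associate to $\pi$ the placement formed by the pairs
$$(|s_0|+d_0+\cdots+d_{i-1},\,s_i),\qquad 1\le i\le q.$$
This identifies the corresponding summand of $(C,b')$ with the augmented chain complex of $Y(J,\{s_0\})$, where $J$ is an interval of $2p-1$ integers. The $q$-polygons correspond to the simplices of dimension $q-1$, so the first assertion follows from Lemma \ref{chess}.

For the second, let $Y$ be the complex of all placements whose integers differ by at most $2p-1$. We claim that $H_q(Y)=0$ for $1\le q\le 2p-2$. Let $\gamma$ be a $q$-cycle, and let $j_-$ and $j_+$ be the least and the greatest integers occurring in it. Suppose that $j_+-j_-\ge 2p$. The coefficient of a vertex $(j_+,s)$ in $\gamma$ is a reduced $(q-1)$-cycle of
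$$Y(\{j_+-2p+1,\ldots,j_+-1\},\{s\}),$$
and it bounds there by Lemma \ref{chess}. As in the proof of that lemma, $\gamma$ is homologous in $Y$ to a cycle whose integers lie between $j_-$ and $j_+-1$. After finitely many steps we reach a cycle of $Y(J,\emptyset)$, with $J$ an interval of $2p$ integers. It bounds by Lemma \ref{chess}, and the claim is proved.

Now consider a $q$-simplex $\{(j_1,s_1),\ldots,(j_{q+1},s_{q+1})\}$ of $Y$, with $j_1<\cdots<j_{q+1}$. We associate to it the polygon with sites $s_0=s_{q+1},s_1,\ldots,s_q$ and with
$$d_0=2p+j_1-j_{q+1},\qquad d_i=j_{i+1}-j_i\quad(1\le i\le q).$$
Deleting the vertex $(j_{i+1},s_{i+1})$ corresponds to $\partial_i$, for $0\le i\le q$. Every polygon arises in this way, from a simplex which is unique up to the powers of the translation $\tau:j\mapsto j+2$. We thus have an exact sequence of complexes
$$0\longrightarrow C_*(Y)\stackrel{1-\tau}{\longrightarrow}C_*(Y)\longrightarrow(C,b)\longrightarrow0 .$$
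Its long exact sequence and the claim finish the proof.\qed

\begin{coro}\label{chains}
Fix $s\in S_0$ and $s'\in S_1$, and put
$$u_1=(s,3,s',2p-3)-(s,1,s',2p-1)\in C_1 .$$
For $1\le r\le p-1$ there exist chains $v_r\in C_{2r}$ and $u_{r+1}\in C_{2r+1}$ such that
$$b'v_r=Nu_r,\qquad bu_{r+1}=(1-\lambda)v_r .$$
\end{coro}
\dem We have $bu_1=0$. Suppose that $r\le p-1$ and that $u_r$ has been found, with $Nbu_r=0$. By (\ref{cyc}), $Nu_r$ is a $b'$-cycle of degree $2r-1$, so Proposition \ref{exact} provides $v_r$. Next,
$$b(1-\lambda)v_r=(1-\lambda)Nu_r=0 .$$
Since $2\le2r\le2p-2$, the same proposition provides $u_{r+1}$. Finally $Nbu_{r+1}=N(1-\lambda)v_r=0$, and the induction continues.\qed

\noindent{\bf Notation } We fix these chains once and for all. We also fix a finite set $S$ of sites which contains all the sites occurring in them and has the same number $h$ of sites of each parity. We write
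$$u_p=\sum_{\pi\in P}a_\pi\pi,\qquad a_\pi\in\K^\times .$$
The chains can be chosen over the prime field, so we may assume that $h$ and $P$ depend only on $p$. Every $\pi\in P$ has $2p$ sites. Hence all its integers $d_i$ are equal to $1$, and the parities of its sites alternate.

\section{An identity in the enveloping algebra}

Let $m\ge1$ and $k=hm$. We construct $\cL_k$ from the index set $I=S\times\{1,\ldots,m\}$, where $(s,a)$ has the parity of $s$. In this section all polygons have their sites in $S$.

Let $\xi,\eta:S\to\{1,\ldots,m\}$ be two arbitrary maps. Define
$$(\alpha(s),\beta(s))=\begin{cases}(\xi(s),\eta(s))&\text{if }|s|=0,\\ (\eta(s),\xi(s))&\text{if }|s|=1.\end{cases}$$
Put $\delta_s=1$ if $\xi(s)=\eta(s)$ and $\delta_s=0$ otherwise. For a polygon $\pi$, let $\delta^\pi$ be the product of the $\delta_s$ over the sites $s\in S$ which do not occur in $\pi$. Let $\delta_{\xi,\eta}=\prod_{s\in S}\delta_s$.

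To a $q$-polygon $\pi$ with $q\ge1$ we associate its {\it edges}
$$x_i=E_{(s_i,\alpha(s_i)),\,(s_{i+1},\beta(s_{i+1}))}\;t^{d_i}\in\cL_k,\qquad i\in\Z/(q+1)\Z .$$
Since the sites of $\pi$ are distinct, the definition of $\cL_k$ gives the following relations.
\begin{enumerate}
\item[(a)] Edges which are not cyclically adjacent commute.
\item[(b)] If $q\ge2$, then $[x_{i-1},x_i]=\delta_{s_i}y$, where $y$ is the edge from $s_{i-1}$ to $s_{i+1}$ of the polygon obtained by deleting $s_i$.
\item[(c)] If $q=1$, then $[x_0,x_1]=\lfloor(|s_0|+d_0)/2\rfloor\,\delta_{s_0}\delta_{s_1}z$.
\end{enumerate}

\begin{defi}{\rm Let $\sigma$ assign a sign to each site of $\pi$, and suppose that both signs occur. Multiply the edges of $\pi$ in $U(\cL_k)$, each once, in an order such that $x_{i-1}$ stands to the left of $x_i$ if $\sigma(s_i)=+$, and to its right if $\sigma(s_i)=-$. We define $\Phi(\pi,\sigma)$ to be this product multiplied by $(-1)^\nu\delta^\pi$, where $\nu$ is the number of minus signs.}\end{defi}

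Such an order exists because $\sigma$ is not constant, so that the conditions imposed contain no directed cycle. Any two such orders are related by interchanges of neighbouring factors which are not cyclically adjacent edges. By (a), the product is therefore well defined. Note that $\Phi$ does not depend on which site of $\pi$ is written first.

\begin{lema}\label{split}
Let $\pi'$ be obtained from $\pi$ by deleting a site $s$, and let $\sigma$ be a non-constant assignment of signs on $\pi'$. If $\sigma^\pm$ extends $\sigma$ by the sign $\pm$ at $s$, then
$$\Phi(\pi',\sigma)=\Phi(\pi,\sigma^+)+\Phi(\pi,\sigma^-).$$
\end{lema}
\dem Let $s=s_i$. We have $\delta^{\pi'}=\delta_s\delta^\pi$. In a product defining $\Phi(\pi',\sigma)$, use (b) to replace $\delta_sy$ by $x_{i-1}x_i-x_ix_{i-1}$. The two resulting products are ordered as required by $\sigma^+$ and $\sigma^-$, and $\sigma^-$ has one more minus sign than $\sigma$.\qed

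We now list signs in the order $s_0,s_1,\ldots,s_q$. For $r\ge1$ we define linear maps with values in $U(\cL_k)$ by
\begin{align*}
\theta_r(\pi)&=\Phi(\pi,(+,-,+,-,\ldots,+,-)),&&\pi\in C_{2r-1},\\
\chi_r(\pi)&=\theta_r(\pi)-\Phi(\pi,(-,+,-,+,\ldots,-,+)),&&\pi\in C_{2r-1},\\
\psi_r(\pi)&=\Phi(\pi,(+,+,-,+,-,\ldots,+,-)),&&\pi\in C_{2r}.
\end{align*}

\begin{prop}\label{tele}
The following identities hold:
$$\theta_r\circ N=r\,\chi_r,\qquad \theta_r\circ b'=\psi_r\circ(1-\lambda),\qquad \psi_r\circ b=\chi_{r+1}.$$
\end{prop}
\dem On $C_{2r-1}$, a rotation interchanges the two alternating assignments, and $\lambda$ carries the sign $-1$. Hence $\theta_r(1+\lambda)=\chi_r$ and $\theta_r\lambda^2=\theta_r$. This gives the first identity.

Let $\pi$ be a $2r$-polygon. For $0\le j\le2r$, let $P_j=\Phi(\pi,\sigma)$, where $\sigma(s_i)=(-1)^i$ for $i\le j$ and $\sigma(s_i)=(-1)^{i-1}$ for $i>j$. Then $P_0=\psi_r(\pi)$ and $P_{2r}=\psi_r(\lambda\pi)$. By Lemma \ref{split}, $\theta_r(\partial_j\pi)=P_j+P_{j+1}$ for $j<2r$. Therefore
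$$\theta_r(b'\pi)=\sum_{j=0}^{2r-1}(-1)^j(P_j+P_{j+1})=P_0-P_{2r},$$
which is the second identity.

Finally, let $\pi$ be a $(2r+1)$-polygon. For $0\le j\le2r+1$, let $Q_j=\Phi(\pi,\sigma)$, where now $\sigma(s_0)=+$, $\sigma(s_i)=(-1)^{i-1}$ for $1\le i\le j$, and $\sigma(s_i)=(-1)^i$ for $i>j$. Then $Q_0=\theta_{r+1}(\pi)$. Put $Q'=\Phi(\pi,(-,+,\ldots,-,+))$. Lemma \ref{split} gives
$$\psi_r(\partial_j\pi)=Q_j+Q_{j+1}\quad(0\le j\le2r),\qquad \psi_r(\partial_{2r+1}\pi)=Q_{2r+1}+Q'.$$
The alternating sum of these terms is $Q_0-Q'=\chi_{r+1}(\pi)$.\qed

For $\pi\in P$, let $X_\pi$ be the product of the $p$ edges of $\pi$ which go from $S_0$ to $S_1$, and let $X'_\pi$ be the product of the other $p$ edges. In each product the factors commute, by (a). By the definition of $\alpha$ and $\beta$, the element $X_\pi=X_\pi(\xi)$ depends only on the restriction of $\xi$ to the sites of $\pi$. Likewise $X'_\pi=X'_\pi(\eta)$ depends only on the restriction of $\eta$.

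\begin{theor}\label{identity}
There are signs $\varepsilon_\pi$, independent of $m$, $\xi$ and $\eta$, such that in $U(\cL_k)$
$$\delta_{\xi,\eta}\,z=\sum_{\pi\in P}\varepsilon_\pi a_\pi\,\delta^\pi\,\bigl(X_\pi(\xi)X'_\pi(\eta)-X'_\pi(\eta)X_\pi(\xi)\bigr).$$
\end{theor}
\dem For a $1$-polygon $\pi$ we have $\chi_1(\pi)=\delta^\pi(x_0x_1-x_1x_0)$. By (c) and the choice of $u_1$, this gives $\chi_1(u_1)=\delta_{\xi,\eta}z$. For $1\le r\le p-1$, Proposition \ref{tele} and Corollary \ref{chains} yield
$$\chi_{r+1}(u_{r+1})=\psi_r(bu_{r+1})=\psi_r((1-\lambda)v_r)=\theta_r(b'v_r)=\theta_r(Nu_r)=r\,\chi_r(u_r).$$
Hence $\chi_p(u_p)=(p-1)!\,\delta_{\xi,\eta}z=-\delta_{\xi,\eta}z$, by Wilson's theorem.

Now let $\pi\in P$. One alternating assignment of signs places all the edges of odd index to the left of those of even index, and the other does the opposite. The parities of the sites of $\pi$ alternate, so these two groups of edges are the factors of $X_\pi$ and of $X'_\pi$, in some order. Thus $\chi_p(\pi)=\pm\delta^\pi(X_\pi X'_\pi-X'_\pi X_\pi)$, with a sign depending only on $\pi$.\qed

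\section{The exponent in the Ado--Iwasawa theorem}

\begin{prop}\label{lower}
If $V$ is a module of $\cL_{hm}$ on which $z$ does not act as zero, then
$$2\,|P|\,\dim V\ge m^{2p}.$$
\end{prop}
\dem Choose $v\in V$ and $f\in V^*$ with $f(zv)=1$, and apply the functional $u\mapsto f(uv)$ to the identity of Theorem \ref{identity}. We regard the result as an equality of square matrices with rows indexed by $\xi$ and columns by $\eta$. The left-hand side is the identity matrix of size $m^{2h}$.

Fix $\pi\in P$. The matrix with entries $f(X_\pi(\xi)X'_\pi(\eta)v)$, indexed by the restrictions of $\xi$ and $\eta$ to the sites of $\pi$, is obtained by pairing a family in $V^*$ with a family in $V$. Its rank is therefore at most $\dim V$. The same holds for the matrix with entries $f(X'_\pi(\eta)X_\pi(\xi)v)$. The factor $\delta^\pi$ amounts to a Kronecker product with the identity matrix of size $m^{2h-2p}$. Comparing ranks, we get
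$$m^{2h}\le2\,|P|\,m^{2h-2p}\dim V ,$$
which is the stated inequality.\qed

\begin{theor}\label{main}
For every prime $p$ there are positive constants $\kappa_p$ and $\kappa'_p$ such that, for every field $\K$ of characteristic $p$ and every $n\ge1$,
$$\kappa_p\,n^p\le\mu_\K(n,2p)\le\kappa'_p\,n^p .$$
The lower bound is realised by positively graded Lie algebras.
\end{theor}
\dem The upper bound is Proposition \ref{upper}(i). Since $\mu_\K(n,2p)\ge1$, it suffices to prove the lower bound for $n\ge4ph^2$. Let $m$ be the largest integer with $4ph^2m^2\le n$, so that $m^2\ge n/(16ph^2)$. By (\ref{dim}), we may add an abelian direct summand to $\cL_{hm}$ and obtain a positively graded Lie algebra $\fg$ of dimension $n$ and class at most $2p$. The element $z$ acts non-trivially on every faithful module of $\fg$. Proposition \ref{lower} then gives
$$\mu(\fg)\ge\frac{1}{2|P|}\Big(\frac{n}{16ph^2}\Big)^p ,$$
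as required.\qed

\begin{coro}\label{exponent}
The exponents have the following properties.
\begin{enumerate}
\item[(i)] For every prime $p$ one has $e(2p)=p$. If $\K$ is any field of characteristic different from $2$, then $e_\K(2p)=p$ if and only if $\K$ has characteristic $p$.
\item[(ii)] As $c\to\infty$, one has $e(c)=c/2+O(c^{0.525})$.
\item[(iii)] There is no polynomial in $\dim\fg$ which bounds $\mu(\fg)$ for all nilpotent Lie algebras over all fields.
\end{enumerate}
\end{coro}
\dem Statement (i) follows from Theorem \ref{main} and Proposition \ref{upper}. The function $e(c)$ is non-decreasing, so $p\le e(c)\le c/2$ for every prime $p\le c/2$. For all large $x$ the interval $[x-x^{0.525},x]$ contains a prime \cite{bhp}, and this gives (ii). Statement (iii) follows from (i).\qed

\begin{rema}{\rm
\begin{enumerate}
\item A Lie algebra $\mathfrak h$ with a left-symmetric structure, in particular one with an invertible derivation, satisfies $\mu(\mathfrak h)\le\dim\mathfrak h+1$. Hence any such algebra containing $\cL_{hm}$ has dimension at least a constant times $(\dim\cL_{hm})^p$.
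\item The characteristic is used in an essential way in Lemma \ref{cocycle}, and the recursion $\chi_{r+1}(u_{r+1})=r\chi_r(u_r)$ gives no information beyond $r=p-1$. Thus for a fixed field of characteristic $p$ and for $c>2p$ our results give only $p\le e_\K(c)\le c/2$. In characteristic zero they give only the upper bound $e_\K(c)\le(c-1)/2$ for $c\ge3$.
\end{enumerate}}\end{rema}

\begin{thebibliography}{99}

\bibitem{bbm} I. Bajo, S. Benayadi and A. Medina, Symplectic structures on quadratic Lie algebras, J. Algebra 316 (2007), 174--188.

\bibitem{bhp} R. C. Baker, G. Harman and J. Pintz, The difference between consecutive primes, II, Proc. London Math. Soc. 83 (2001), 532--562.

\bibitem{barnes} D. W. Barnes, Faithful completely reducible representations of modular Lie algebras, arXiv:1603.01894.

\bibitem{benoist} Y. Benoist, Une nilvari\'et\'e non affine, J. Differential Geom. 41 (1995), 21--52.

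\bibitem{birk} G. Birkhoff, Representability of Lie algebras and Lie groups by matrices, Ann. of Math. 38 (1937), 526--532.

\bibitem{blvz} A. Bj\"orner, L. Lov\'asz, S. Vre\'cica and R. \v{Z}ivaljevi\'c, Chessboard complexes and matching complexes, J. London Math. Soc. 49 (1994), 25--39.

\bibitem{burde} D. Burde, On a refinement of Ado's theorem, Arch. Math. 70 (1998), 118--127.

\bibitem{beg} D. Burde, B. Eick and W. de Graaf, Computing faithful representations for nilpotent Lie algebras, J. Algebra 322 (2009), 602--612.

\bibitem{bg} D. Burde and F. Grunewald, Modules for certain Lie algebras of maximal class, J. Pure Appl. Algebra 99 (1995), 239--254.

\bibitem{cr} L. Cagliero and N. Rojas, A lower bound for faithful representations of nilpotent Lie algebras, arXiv:1407.0226.

\bibitem{connes} A. Connes, Non-commutative differential geometry, Publ. Math. IH\'ES 62 (1985), 41--144.

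\bibitem{fliess} M. Fliess, Matrices de Hankel, J. Math. Pures Appl. 53 (1974), 197--222.

\bibitem{graaf} W. de Graaf, Constructing faithful matrix representations of Lie algebras, Proceedings of ISSAC '97, ACM (1997), 54--59.

\bibitem{iwa} K. Iwasawa, On the representation of Lie algebras, Japan. J. Math. 19 (1948), 405--426.

\bibitem{kl} C. Kassel and J.-L. Loday, Extensions centrales d'alg\`ebres de Lie, Ann. Inst. Fourier 32 (1982), 119--142.

\bibitem{lq} J.-L. Loday and D. Quillen, Cyclic homology and the Lie algebra homology of matrices, Comment. Math. Helv. 59 (1984), 565--591.

\bibitem{mr} A. Medina and Ph. Revoy, Alg\`ebres de Lie et produit scalaire invariant, Ann. Sci. \'Ecole Norm. Sup. 18 (1985), 553--561.

\bibitem{milnor} J. Milnor, On fundamental groups of complete affinely flat manifolds, Adv. Math. 25 (1977), 178--187.

\bibitem{moens} W. A. Moens, Representing Lie algebras using approximations with nilpotent ideals, arXiv:1703.00338.

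\bibitem{nisan} N. Nisan, Lower bounds for non-commutative computation, Proceedings of the 23rd ACM Symposium on Theory of Computing (1991), 410--418.

\end{thebibliography}
\end{document}
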